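# Typical chaos, uniform histograms and diffusion for a walker in an annular cavity

Claude

*Autonomous unpublished manuscript*

## Abstract

Rahman's standard map-like model of a droplet walking in an annulus was shown to have a period-three orbit at one parameter value, and the density of its orbits was left open. We study the model in a large annulus. For a proportion of damping parameters tending to one, we prove that almost every orbit has a positive Lyapunov exponent and is uniformly distributed around the annulus. The rescaled position converges to Brownian motion, and we find the asymptotic value of the diffusion coefficient. The proof rests on a parameter exclusion in which the number of critical points tends to infinity.

**A period-three orbit guarantees that chaotic trajectories exist, but not that anyone will see them. They may occupy a set of measure zero while almost every droplet settles into a cycle. A flat histogram of positions is a statement about typical droplets, and it needs a different kind of proof. In a large annulus the model walker has a simple rhythm: it takes a long step, nearly stops, and is gradually kicked back into motion. We show that for most parameters each long step erases the memory of the earlier ones. The walker then covers the annulus evenly and diffuses at a rate fixed by the balance between its steps and its pauses.**

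## 1 Introduction

Motivated by the experiments of Filoux *et al.* [2], Rahman [1] modeled the velocity and position of a walker in an annulus by

$$v_{n+1}=f(v_n):=C\left[v_n+K\sin(\omega v_n)e^{-\nu v_n^2}\right],\qquad \theta_{n+1}=\theta_n+v_{n+1}. \tag{1}$$

Here $\omega$ is proportional to the radius of the annulus, $K$ and $\nu$ are determined by $\omega$, and the damping $C\sim1/K$ is the free parameter. The main theorem of [1] gives chaos in the sense of Li and Yorke [3] at $\omega=31/2$, $C=1/K$. The accompanying simulations show orbits that appear to fill the circle, and a proof of this was left open.

The model was later reviewed by Rahman and Blackmore [4] and recast as an energy balance by Rahman and Kutz [5]. Diffusion in an annulus has been seen in experiments and in simulations of a different model [6]. Nguyen and Oza [7] constructed an invariant measure for a walker driven by noise. We know of no earlier theorem on typical orbits in the chaotic regime of (1).

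We prove the following. As $\omega\to\infty$, for a proportion of $C\in(0,2/K]$ tending to one:

- almost every orbit has a positive Lyapunov exponent;
- almost every orbit is uniformly distributed, hence dense, in the circle;
- the position satisfies an invariance principle, with diffusion coefficient $D\sim\log(CK\omega)/(2\nu)$.

Positive measure sets of chaotic parameters go back to Jakobson [8] and Benedicks and Carleson [9]. The closest results are those of Takahasi [10] and Takahasi and Wang [11], who obtain asymptotically full measure for circle maps of large amplitude with a fixed number of critical points. Pacifico, Rovella and Viana [12] obtain positive measure for certain maps with infinitely many critical points related by scaling. In (1), a single parameter must control a number of critical orbits proportional to $\omega$, and these slow down at widely different rates.

We borrow binding periods from [9], with summable weights as in [13]. Parameter boxes come from Tsujii [14] and Gao and Shen [15]. The use of an induced map and bounded variation follows [16, 17]. All the estimates required for (1) are proved here.

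Section 2 rescales the model, and Sec. 3 studies its critical orbits. Section 4 shows that most parameters are admissible (Theorem 1). For these parameters, Sec. 5 proves chaos and uniform distribution (Theorem 2), and Sec. 6 proves the diffusion law (Theorem 3). Section 7 discusses the limits of the results.

## 2 The single droplet model

We assume throughout that

$$\nu=\beta\omega^2,\qquad \beta=\frac1{8.4\pi^2},\qquad K\ge e^{\nu\pi^2},\qquad 0<C\le 2/K .$$

This includes the choice $K=-\pi e^{\nu\pi^2}/\sin(\pi\omega)$ of [1] whenever it is positive. With $x=\omega v$, the velocity map becomes

$$g(x)=a\,h(x),\qquad h(x)=e^{-\beta x^2}\sin x+\epsilon x,\qquad a=CK\omega,\qquad \epsilon=\frac1{K\omega}.$$

The map $g$ is odd and sends $[-\pi\omega,\pi\omega]$ into $[-a,a]$. Its zeros and critical points do not depend on $C$.

Topological chaos is easily obtained. At $\omega=31/2$, the first positive zero satisfies $z_1<\pi+0.01$, while $h(\pi/2)>0.97$. If $a\ge3.3$, the images of $[0,\pi/2]$ and $[\pi/2,z_1]$ therefore both cover $[0,z_1]$. This gives orbits of all periods for every $C\ge0.22/K$. Our concern is with typical orbits.

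Put $L=\log a$. From now on $a$, and hence $\omega$, is large, and $o(1)$ refers to $a\to\infty$. The constants in $\lesssim$ and $\asymp$ do not depend on the parameters, points or times involved. All points considered have $|x|\le3\omega$.

Call $x$ *resting* if $|x|<1$ and *active* otherwise. An active point is *slow* if $\beta x^2\le L/2$. For active $x$, let $d_c(x)$ and $d_z(x)$ be the distances from $x$ to the critical points and to the zeros of $h$, capped at $1$. Define

$$d(x)=\begin{cases}\min(d_c,d_z),&x\text{ active},\\ 1/|x|,&x\text{ resting},\end{cases}\qquad \langle x\rangle=\max(1,|x|),\qquad \chi=\frac{h'}h,\qquad \Delta(x)=x\chi(x).$$

Thus $\Delta$ is the derivative of $g$ in the coordinate $\log|x|$. We measure expansion by

$$\|Dg^n(x)\|=|\Delta(x)\cdots\Delta(g^{n-1}x)|\,\frac{\langle g^nx\rangle}{\langle x\rangle},$$

which equals $|(g^n)'(x)|$ when $x$ and $g^nx$ are both active.

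**Lemma 1.** *The map $g$ has negative Schwarzian derivative. Between consecutive nonnegative zeros, $\chi$ is decreasing and there is exactly one critical point $c$. It exceeds $3/2$ and lies at distance $\asymp1/c$ from the lower zero. Moreover:*

*(i) For active $x$, we have $|g(x)|\asymp ae^{-\beta x^2}d_z$, $\ |\Delta(x)|\asymp x^2d_c/d_z$, and $d_z\lesssim d_c+1/|x|$.*

*(ii) For resting $x$, we have $|g(x)|\ge a|x|/2$, $\ \frac12\le\Delta\le1$, and $\Delta=1-O(x^2)$. Hence the product of $\Delta$ along a run of resting points is $\asymp1$.*

*(iii) If $e=\langle x\rangle|\log(x'/x)|$ is at most a small constant times $\min(1,d(x))$, then $d(x')\asymp d(x)$ and $|\log(\Delta(x')/\Delta(x))|\lesssim e/d(x)$.*

*(iv) The first return time of an active point to the active set is*
$$\tau_0(x)=\beta x^2/L+O\big(1+L^{-1}\log(1/d_z)\big).$$
*If $x$ is slow and $d_z\ge a^{-1/3}$, then $\tau_0(x)=1$.*

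*Proof.* Write $h=e^{-\beta x^2}s$. Since $\epsilon\le e^{-\beta\pi^2\omega^2}$, the function $s$ is within $e^{-\omega}$ of $\sin x$ in $C^3$ on $|x|\le3.1\omega$. Hence

$$\chi=s'/s-2\beta x,\qquad \chi'=-(1+o(1))s^{-2}-2\beta .$$

Also $h'=e^{-\beta x^2}q$ with $q=s'-2\beta xs$. For $s=\sin x$ and $x>0$ we have

$$q=-\sqrt{1+4\beta^2x^2}\,\sin\big(x-\operatorname{arccot}2\beta x\big),\qquad q'^2-qq''=1+4\beta+4\beta^2(x^2+\sin^2x).$$

The first identity locates the critical points and gives (i). The second gives $(h''/h')'<0$, and so a negative Schwarzian. Both conclusions survive the perturbation of $s$.

Part (ii) follows from $h(x)/x=e^{-\beta x^2}\sin x/x+\epsilon$. For (iii), active points satisfy $\max(d_c,d_z)\gtrsim1/|x|$, so $|\chi'/\chi|\asymp1/(|x|d_cd_z)\lesssim1/d(x)$. For $|x|\le1.1$ we have $|x\Delta'(x)|\lesssim x^2$.

Finally, $\log|g(x)|=L-\beta x^2-\log(1/d_z)+O(1)$, and $k$ resting steps add $k\log g'(0)+O(1)$ to $\log|x|$. As $\log g'(0)=L+O(\epsilon)$, this gives (iv). ∎

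## 3 Critical orbits

By symmetry it suffices to follow the critical points $c\in(0,3\omega)$. For such a point put $c_n=g^n(c)$, $\kappa=c^2+L$, and

$$\Pi_n=\prod_{j=1}^n\Delta(c_j),\qquad V_n=c^2|\Pi_{n-1}|\langle c_n\rangle,\qquad W_n=V_n\,d(c_n).$$

Then $V_{n+i}=V_n\|Dg^i(c_n)\|$. Let $n_*\ge1$ be the first time at which $c_n$ is active, and set $Q(x)=x^2+L+ae^{-\beta x^2}$. Lemma 1 gives

$$n_*\asymp\kappa/L,\qquad V_1\asymp c^2+c\,ae^{-\beta c^2}\gtrsim Q(c)\ge\kappa. \tag{2}$$

Fix $\eta=1/100$ and a small constant $b$. The *zone* of $c$ is the set $||x|-c|\le b/c$. For $x$ in this zone, write $t=d_c(x)$ and define the binding time $p(x)$ as the first $n\ge1$ with

$$V_nt^2>\begin{cases}d(c_n)W_n^{-\eta},&c_n\text{ active},\\ b,&c_n\text{ resting}.\end{cases} \tag{3}$$

For active $x$ outside all zones, put $p(x)=1$. Let $\tau(x)$ be the first $n\ge p(x)$ at which $g^nx$ is active, and put $T(x)=g^{\tau(x)}(x)$.

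The *free times* of $c$ are $n_*$ and its successive images under $n\mapsto n+\tau(c_n)$. We call the parameter **admissible** if, for every critical point and each of its free times,

$$d(c_n)\ge\kappa^{-3/5}(\log V_n)^{-2}. \tag{R}$$

We will deduce from (R) that every critical point satisfies

$$W_n\ge\max(V_n,V_1)^{3/8}\quad(1\le n\le N),\qquad \sum_{n=1}^NW_n^{-\eta}\le L^{-\eta/3}. \tag{$G_N$}$$

**Lemma 2.** *Assume $(G_N)$, and let $x$ be active with $d(x)>0$.*

*(a) Let $x$ lie in the zone of $c$. For $1\le n<p$ with $n\le N$,*
$$|g^nx|\asymp|c_n|,\qquad d(g^nx)\asymp d(c_n),\qquad \|Dg^n(x)\|\asymp V_nt,$$
*and the sum of $V_nt^2/d(c_n)$ over these $n$ is $O(1)$. If $p\le N$, then $|(\log|g^p|)'(x)|\asymp c^2|\Pi_{p-1}|t$.*

*(b) If $p\le N$, or if $x$ lies in no zone, then*
$$\|Dg^n(x)\|\ge\max\big(Q(x),1/d_c(x)\big)^{1/6}\qquad(p\le n\le\tau).$$

*Proof.* Take $x>0$. In the zone, $|\chi(x)|\asymp c^2t$. We show by induction on $n\le p$ that

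$$\Delta(gx')\cdots\Delta(g^{n-1}x')/\Pi_{n-1}\in[\tfrac12,2]$$

for all $x'$ between $c$ and $x$. Integrating this bound gives

$$\langle c_n\rangle|\log(g^nx'/c_n)|\lesssim V_nt^2. \tag{4}$$

For $n<p$, inequality (3) fails, so Lemma 1(iii) applies with error $O(V_nt^2/d(c_n))$. An active time contributes $O(W_n^{-\eta})$. A run of resting times contributes at most a constant times the value of $V_nt^2$ at its last time. That value is dominated by the contribution of the next active time or, for the final run, by $b$. The total error is $O(b+L^{-\eta/3})$, which closes the induction when $b$ is small. This proves (a), and we now fix $b$.

For (b), Lemma 1(ii) reduces the problem to showing $\|Dg^p(x)\|\gtrsim\max(Q,1/d_c)^{0.18}$. Outside the zones $d_z\lesssim d_c$ and $d_c\gtrsim1/x$, so

$$\|Dg(x)\|=|\chi(x)|\langle gx\rangle\gtrsim x+ae^{-\beta x^2}\gtrsim\max(Q^{1/2},1/d_c).$$

Inside a zone $Q(x)\asymp Q(c)$. Put $e=c^2|\Pi_{p-1}|t^2$. There are three cases.

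- If $e>1$, then $\|Dg^p(x)\|\gtrsim e/t>1/t$.
- If $e\le1$ and $c_p$ is resting, then (3) and (4) give $\|Dg^p(x)\|\asymp V_pt>b/t$.
- If $e\le1$ and $c_p$ is active, then $\|Dg^p(x)\|\asymp V_pt$ and $(V_pt)^2>W_p^{1-\eta}\ge\max(V_p,V_1)^{0.37}$.

In the first two cases $p\ge2$, because $c^2t^2\le b^2$. Hence $t^{-2}\ge V_1\gtrsim Q$. In the third case $V_pt\ge1$, so $V_p\ge1/t$. With (2), each case gives the required bound. ∎

**Lemma 3.** *If (R) holds for every critical point at all free times $\le N$, then $(G_N)$ holds. Moreover,*

$$\sum_{n_*<n\le N,\ c_n\ \mathrm{active}}W_n^{-1}\lesssim L^{-1.05}. \tag{5}$$

*Proof.* We use induction on $N$ and assume $(G_{N-1})$. For $n<n_*$, we have $V_n\asymp V_1$ and $W_n=V_n/|c_n|$. These times satisfy the pointwise bound and contribute $O(V_1^{-\eta})$ to the sum.

Let $j$ be the $m$-th free time, where $m\ge0$. Lemma 2(b) gives $V_j\gtrsim V_1L^{m/6}\gtrsim\kappa$. Then (R) gives $W_j\ge V_j^{0.39}$.

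Suppose that $c_j$ lies in the zone of $c'$, and use primes for quantities attached to $c'$. For $0<i<p(c_j)$ and $j+i\le N$, Lemma 2(a) gives

$$V_{j+i}\asymp W_jV'_i,\qquad W_{j+i}\asymp W_jW'_i. \tag{6}$$

Since $W_j\to\infty$ uniformly as $a\to\infty$, the pointwise bound for $c'$ at time $i$ implies the bound for $c$ at time $j+i$. The remaining times before the next free time are resting, and there $V_n\ge V_j$ and $W_n=V_n/|c_n|$. Summing,

$$\sum_{n\le N}W_n^{-\eta}\lesssim\sum_{m\ge0}(V_1L^{m/6})^{-0.39\eta}\lesssim L^{-0.39\eta}.$$

This proves $(G_N)$.

For (5), note that $(G_N)$ gives $\sum_i1/W'_i\lesssim L^{-1/3}$. Suppose first that $c_{n_*}$ is not slow. Then $V_{n_*}\asymp c^2|c_{n_*}|\gtrsim\kappa\sqrt L$. Indeed, either $c^2\asymp\kappa$, or $c$ is slow and $|c_1|\ge a^{1/3}$. By (R), the $m$-th free time therefore has

$$W_j\gtrsim L^{0.89+0.165m}.$$

By (6), the binding period that follows it contributes $O(L^{-1/3}/W_j)$. This gives (5).

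If $c_{n_*}$ is slow, then $Q(c_{n_*})\ge a^{1/2}$. By Lemma 2(b), the displayed bound on $W_j$ still holds for $m\ge1$. In the first binding period $V_1'\gtrsim a^{1/2}$, so that period contributes $O(a^{-1/6})$. ∎

## 4 Most parameters are admissible

Fix $\omega$ and $K$, and let $L$ vary in $\Lambda=[L_0-1,L_0]$, where $e^{L_0}\le2\omega$. Differentiating $\log|c_{n+1}|=L+\log|h(c_n)|$ gives

$$\partial_L\log|c_n|=\Pi_{n-1}S_n,\qquad S_n=\sum_{j=0}^{n-1}\frac1{\Pi_j}. \tag{7}$$

We must prevent cancellation in $S_n$. Given $0<\delta<1/4$, consider the condition

$$\text{if }c_{n_*}\text{ is slow, then }\ |n_*\Delta(c_{n_*})|\ge\delta\ \text{ and }\ |n_*\Delta(c_{n_*})+1|\ge\delta. \tag{T}$$

**Lemma 4.** *The set of $L\in\Lambda$ for which some critical point violates (T) has measure $O(\delta)$.*

*Proof.* Fix $c$ and $n$. The set where $n_*=n$ is an interval. On it, $y=\log|c_n|$ increases with speed $\asymp n$ and equals $nL-\beta c^2-\log c+O(1)$.

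Where (T) fails we have $\Delta\le\delta$, and so $d\Delta/dy=\Delta+x^2\chi'\le-x^2/2$. Summing over the intervals between zeros, the offending values of $y$ have measure $O(\delta/n)$. The offending parameters thus have measure $O(\delta/n^2)$.

Slowness forces $0\le y\le\log L$, and hence $\beta c^2+\log c=nL_0+O(n+\log L_0)$. Consecutive values of the left side are then spaced $\asymp\sqrt{nL_0}$ apart, so only $O(\sqrt n)$ critical points qualify. The total measure is $O(\delta\sum n^{-3/2})$. ∎

In the rest of this section, constants and the lower bound on $L$ may depend on $\delta$. Put $\gamma=\kappa/(Lc^2)\asymp n_*/c^2$, evaluated at $L_0$.

**Lemma 5.** *Suppose that (T) holds at $L$, that (R) holds for all critical points before time $n$, and that $c_n$ is active. Put*
$$A=V_n+\sum_{1\le j<n}V_j/d(c_j).$$
*If $b'$ is a small enough constant, then throughout the box $|L'-L|\le b'/(\gamma A)$,*

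$$|\partial_Lc_n(L')|\asymp\gamma V_n,\qquad \langle c_j\rangle\Big|\log\frac{c_j(L')}{c_j}\Big|\lesssim b'\min(1,d(c_j))\ \ (j<n),$$

*with constants independent of $b'$.*

*Proof.* We first show that

$$|S_n|\asymp\sum_{j<n}|\Pi_j|^{-1}\asymp n_*. \tag{8}$$

The terms with $j<n_*$ are positive and $\asymp1$. Each active time $i<n$ starts a block of $\tau_0(c_i)$ terms, all of size $\asymp|\Pi_i|^{-1}$. Unless $x$ is slow with $\tau_0(x)=1$, Lemma 1 gives $\tau_0(x)\lesssim(x^2+\log(1/d_z))/L$. Therefore

$$\frac{\tau_0(x)}{|\Delta(x)|}\lesssim\frac1L\Big(1+\frac1{|x|d(x)}\Big).$$

Such a block contributes $O\big(L^{-1}(|\Pi_{i-1}|^{-1}+c^2/W_i)\big)$.

For slow $c_i$, the bound $|\Delta(x)|\gtrsim|x|d(x)$ gives $|\Pi_i|^{-1}\lesssim c^2/W_i$. By (5), these terms with $i>n_*$ total $O(c^2L^{-1.05})=o(n_*)$.

Thus, apart from $S_{n_*}$ and the single term $1/\Pi_{n_*}$ when $c_{n_*}$ is slow, the absolute values of all terms add up to

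$$O\Big(L^{-1}\sum_{j<n}|\Pi_j|^{-1}\Big)+o(n_*).$$

When $c_{n_*}$ is slow, $\Pi_j=1+o(1)$ for $j<n_*$. Then (T) shows that $|\Pi_{n_*}|^{-1}\lesssim n_*$ and $|S_{n_*}+1/\Pi_{n_*}|\gtrsim n_*$. This proves (8).

Now argue by induction on $j\le n$. Suppose that $\Pi_i(L')/\Pi_i\in[\frac12,2]$ on the box for all $i<j$. By (7) and (8),

$$\langle c_j\rangle|\log(c_j(L')/c_j)|\lesssim\gamma V_j|L'-L|\le b'V_j/A .$$

We have $V_j\lesssim A$ for every $j\le n$, since each resting run ends at an active time. So Lemma 1(iii) applies for $j<n$, and its errors sum to $O(b')$. This closes the induction and gives $\Pi_i(L')=\Pi_i(1+O(b'))$. Hence $S_n(L')=S_n+O(b'n_*)$, and (7) completes the proof. ∎

**Theorem 1.** *The measure of the inadmissible parameters in $\Lambda$ tends to zero as $L_0\to\infty$, uniformly in $\omega$ and $K$. Consequently, the proportion of admissible $C\in(0,2/K]$ tends to one as $\omega\to\infty$.*

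*Proof.* Discard the set in Lemma 4. Let $N(L)\le\infty$ be the first time at which (R) fails for some critical point, and fix $c$. For dyadic $r\le1$, let $E(k,r)$ be the set of remaining $L$ for which $c$ has a free time $n\le N(L)$ with

$$2^k\le V_n<2^{k+1},\qquad d(c_n)\le r .$$

Let $\mathcal N(k,r)$ be the least number of intervals of length $r/(\gamma2^k)$ that cover $E(k,r)$. The set is empty unless $2^k\gtrsim\kappa$, in which case $\gamma2^k\gtrsim1$. We claim that, for a constant $B$,

$$\mathcal N(k,r)\le B\gamma2^kr^{-1/12}. \tag{9}$$

*Step 1: points in a common box.* Assign one such time $n$ to each $L\in E(k,r)$. Consider a subset of $E(k,r)$ lying in an interval $U$, where $U$ is contained in the box of each point of the subset. We show that $O(1)$ intervals of length $r/(\gamma2^k)$ cover this subset.

Choose a point $L$ of the subset whose time $n$ is least. By Lemma 5, $c_n$ moves monotonically on $U$ with speed $\asymp\gamma2^k$, and it travels a distance $O(1)$. It therefore comes near only $O(1)$ zeros and critical points. This handles the points whose time equals $n$.

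If $L'$ has a later time, apply Lemma 5 at $L'$ with $j=n$. Lemma 1(iii) gives $d(c_n(L'))\asymp d(c_n(L))\le r$, and hence $|c_n(L')-c_n(L)|\lesssim r$. So $|L'-L|\lesssim r/(\gamma2^k)$.

*Step 2: the size of a box.* Lemma 2(a) bounds the terms of $A$ within a binding period by a constant times the term of the free time that starts it. Each other resting run is dominated by the free time that ends it. Thus

$$A\lesssim V_n+\sum_{j<n\text{ free}}V_j/d(c_j).$$

Write $2^{k-i}\le V_j<2^{k-i+1}$. By Lemma 2(b), distinct free times give distinct integers $i\ge i_0:=\frac16\log_2L_0-2$. Since $\sum i^{-2}<\infty$, either $A\lesssim2^k$, or $A\lesssim i^2V_j/d(c_j)$ for one of these times. We treat three classes of points.

- If $A\lesssim2^k$, cut $\Lambda$ into $O(\gamma2^k)$ intervals and use Step 1.
- If $d(c_j)\le r2^{-i}$, then $L\in E(k-i,r2^{-i})$. The covering intervals of that set already have the required length.
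- Otherwise $r'/2<d(c_j)\le r'$ for a dyadic $r'>r2^{-i}$. Then $L\in E(k-i,r')$, and its box has radius $\gtrsim r'/(i^2\gamma2^{k-i})$. Cut each covering interval of that set into $O(i^2)$ parts and use Step 1.

Together these give

$$\mathcal N(k,r)\lesssim\gamma2^k+\sum_{i\ge i_0}i^2\sum_{r2^{-i}\le r'\le1}\mathcal N(k-i,r').$$

If (9) holds for smaller $k$, the double sum is

$$O\Big(B\gamma2^kr^{-1/12}\sum_{i\ge i_0}i^22^{-11i/12}\Big).$$

The last series tends to zero as $L_0\to\infty$, so (9) follows by induction on $k$.

*Step 3: summation.* By (9), $E(k,r)$ has measure at most $Br^{11/12}$. If $c$ violates (R) at time $N(L)$, then $L\in E(k,r_k)$ for some $k$, with $r_k\asymp\kappa^{-3/5}k^{-2}$. Summing over $k$, and then over $c$, bounds the measure of the failures by a constant times

$$\sum_c(c^2+L_0)^{-11/20}\lesssim L_0^{-1/20}.$$

Let $L_0\to\infty$ and then $\delta\to0$. For the last assertion, apply this to the intervals with $L_0=\log(2\omega)-j$, $j=0,1,\dots$. They carry geometrically decreasing proportions of $(0,2/K]$. ∎

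## 5 Chaos and dense orbits

From now on the parameter is admissible. Then $(G_N)$ holds for all $N$, and $T$ is defined off a countable set.

Let $0=z_0<z_1<\cdots$ be the nonnegative zeros of $h$. Put $Y=\{1\le|x|\le z_{2k}\}$, where $k$ is least with $z_{2k}\ge a$. The *cells* are the sets $[z_{2i},z_{2i+2}]\cap Y$ and their mirror images. Cut each cell at the zeros, the critical points, the ends of the zones and the jumps of $p$. We call the resulting intervals *pieces*. Cutting further at the jumps of $\tau$ gives the *branches* $J$, on each of which $T$ is a diffeomorphism.

In the zone of $c$, let $m(x)$ be one plus the number of active times of $c$ in $[1,p)$. Elsewhere put $m=1$. The segment $x,\dots,g^{\tau-1}x$ contains $O(m)$ active points.

For active $c_j$ we have $c^2|\Pi_j|\gtrsim W_j\ge1$. By Lemma 1(ii), it follows that $c^2|\Pi_j|\gtrsim1$ for every $j$. At an active time $j<p$, the failure of (3) now gives

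$$W_j\le V_j\le t^{-2},\qquad |c_j|\lesssim t^{-2},\qquad d(c_j)\gtrsim t^2. \tag{10}$$

Together with $(G_N)$, the first inequality gives

$$m(x)\lesssim d_c(x)^{-1/50}. \tag{11}$$

Let $\mathcal P$ be the transfer operator of $T$ with respect to Lebesgue measure. Extend functions by zero outside $Y$, and put

$$\|F\|=\operatorname{var}F+\|F\|_1,\qquad \Phi(x)=\sum_{0\le j<\tau(x)}g^j(x).$$

The sum over cells of $\operatorname{var}_IF+\sup_I|F|$ is $O(\|F\|)$.

**Lemma 6.** *For every cell $I$ and every $X\ge1$,*

$$\sum_{J\subset I}m_J\sup_{J\cap\{|T|\ge X\}}|T'|^{-1}\lesssim(LX)^{-1/30}, \tag{12}$$

*where $m_J$ is the value of $m$ on $J$. Consequently,*

$$\operatorname{var}\big(1_{|x|\ge X}\mathcal PF\big)\lesssim(LX)^{-1/30}\|F\|,\qquad \|\mathcal P(\Phi F)\|\lesssim a\|F\|. \tag{13}$$

*Proof.* On a piece $P$, put $\varphi=\log|g^p|$. Then $|T'|\asymp|Tx||\varphi'|$. By Lemmas 1 and 2(a), $|\varphi'|$ is comparable to a monotone function on $P$, and $|\varphi'|\gtrsim d_c$.

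Order the branches of $P$ in the direction in which that monotone function increases. Every branch $J$ after the second is preceded by a branch $J'$ on which $\varphi$ changes by $\asymp L$. Hence

$$1/\inf_J|\varphi'|\lesssim|J'|/L. \tag{14}$$

These branches contribute $O(m|P|/(LX))$ to (12). On the first two branches, Lemma 2(b) shows that $|Tx|\ge X$ implies

$$|T'|\gtrsim\max\big(Xd_c,\ d_c^{-1/6},\ L^{1/6}\big)\ge(LX)^{1/30}d_c^{-1/11}.$$

The second inequality is a geometric mean with weights $1/30$, $23/30$ and $1/5$. If $r=\sup_Pd_c$, then (11) shows that $P$ contributes $O((LX)^{-1/30}r^{1/15})$.

It remains to sum over the pieces. Since $V_n$ does not increase along a resting run, $p$ is either an active time of $c$ or the time just after one. Apart from $O(1)$ pieces per cell, there is a last active time $j\in[1,p)$. Each such $j$ accounts for $O(1)$ pieces, and $r\le W_j^{-1/2}$ by (10). So $(G_N)$ gives (12).

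Negative Schwarzian derivative makes $1/|T'|$ convex on each branch. Its variation on any subinterval is thus at most twice its supremum there. Each $g^j$ with $j<\tau$ is monotone on $J$, so $\sup_J|\Phi|+\operatorname{var}_J\Phi\lesssim a\,m_J$. Summing the variations branch by branch now gives (13). ∎

**Lemma 7.** *There is an even probability density $\varrho_*$, supported on $1\le|x|\le g(1)$ and $\asymp1/(L|x|)$ there, with the following property. If $X\ge L^2$ and $F$ is supported on cells contained in $\{|x|\ge X\}$, then*

$$\Big\|\mathcal PF-\Big(\int F\Big)\varrho_*\Big\|_1\lesssim\operatorname{var}F+\frac LX\|F\|_1. \tag{15}$$

*Moreover, $\mathcal P$ has a unique invariant probability density $\varrho$. It is even, and $\operatorname{var}\varrho+\|\varrho-\varrho_*\|_1=o(1)$. If $\int F=0$, then $\|\mathcal P^nF\|\lesssim2^{-n}\|F\|$.*

*Proof.* Let $\ell$ be the inverse of the branch of $g$ through $0$. Put $\lambda=g'(0)$ and $\mathcal K=\lim\lambda^n\ell^n$, so that $\mathcal K\circ g=\lambda\mathcal K$ on $[0,1]$. By Lemma 1(ii), $d\log\mathcal K/d\log x$ is $\asymp1$ on $(0,g(1)]$ and is $1+O(x^2)$ on $(0,1]$.

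The first active image of a resting point $x\ne0$ is determined by its sign and by $\log\mathcal K(|x|)$ modulo $\log\lambda$. Let $\varrho_*$ be the density of that image when both quantities are uniform and independent.

Consider a cell $I$ in $\{|x|\ge X\}$. Its zones have measure $O(1/X)$. On each of its other pieces, $|g|\le e^{-X}$, and $\log|g|$ pushes Lebesgue measure to the monotone density $1/|\chi|\lesssim1/X$. Replacing $|g|$ by $\mathcal K(|g|)$ changes this by $O(e^{-X})$ in $L^1$. Reduced modulo $\log\lambda$, the density is within $O(L/X)$ of a constant in $L^1$.

The two signs of $g$ occupy equal lengths of $I$, up to $O(e^{-\omega})$. Thus $\|\mathcal P1_I-|I|\varrho_*\|_1\lesssim L/X$. Replacing $F$ by its cell averages gives (15).

Next, in any cell, the set where $|Tx|\le2L^2$ has measure $o(1)$. Indeed, slow points have $Tx=g(x)$ and $|g(x)|\ge a^{1/3}$ off a set of measure $o(1)$. Among the other points, the zones have measure $O(L^{-1/2})$. Outside the zones $|\varphi'|\gtrsim\sqrt L$, and each branch meets the set in a range of $\varphi$ of length $O(\log L)$. By (14), the measure is $O(L^{-1/2}\log L)$.

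So $\mathcal PF$ has $L^1$ norm $o(1)\|F\|$ on $\{|x|\le2L^2\}$. Applying (13) and (15) to the remaining cells gives

$$\operatorname{var}\mathcal P^2F+\Big\|\mathcal P^2F-\Big(\int F\Big)\varrho_*\Big\|_1=o(1)\|F\|.$$

In particular, $\mathcal P^2$ has norm $o(1)$ on functions with zero integral. This gives existence, uniqueness and the stated estimates. Evenness follows from uniqueness. ∎

By approximation, $\mathcal P^nF\to\varrho$ in $L^1$ for every probability density $F$. Lemma 1(iv) and (10) give $\tau\lesssim m\,(a^2+\log(1/d))$. With (11), this shows that $\tau$ and $\Phi$ belong to $L^3(\varrho\,dx)$. Put $\bar\tau=\int\tau\varrho$.

**Theorem 2.** *If $C$ is admissible and $CK\omega$ is large enough, then $f$ has a unique absolutely continuous invariant probability measure $\mu$ on $[-\pi,\pi]$. For Lebesgue almost every $v_0$ and every $\theta_0$,*

$$\lim_{n\to\infty}\frac1n\log|(f^n)'(v_0)|=\int\log|f'|\,d\mu>0,$$

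*and $(v_n,\theta_n\bmod2\pi)$ is equidistributed with respect to $\mu\times d\theta/2\pi$. In particular, the positions are dense in the circle and their histogram tends to the uniform one.*

*Proof.* In the coordinate $x$, define

$$\mu=\bar\tau^{-1}\sum_{j\ge0}g^j_*\big(1_{\tau>j}\,\varrho\,dx\big).$$

This measure is invariant, ergodic and absolutely continuous. Lemma 2(b) bounds its Lyapunov exponent below by $\log L/(6\bar\tau)$.

Almost every orbit enters $Y$. Since $\mathcal P^nF\to\varrho$, almost every orbit then enters any given forward invariant set of full $\varrho$-measure. Birkhoff's theorem for $\mu$ therefore applies to Lebesgue almost every orbit, which also gives uniqueness.

We next show that $(x,\theta)\mapsto(Tx,\theta+\Phi(x)/\omega)$ is ergodic, by an argument of Livšic type. If it is not, Fourier expansion in $\theta$ gives $\xi\neq0$ and a measurable $u$ with $|u|=1$ and

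$$u\circ T=e^{i\xi\Phi}u \tag{16}$$

almost everywhere for $\varrho\,dx$. Thus $u\varrho$ is fixed by $\mathcal P_\xi F=\mathcal P(e^{i\xi\Phi}F)$.

This operator satisfies $\operatorname{var}\mathcal P_\xi F\le\frac12\operatorname{var}F+B_\xi\|F\|_1$ for some $B_\xi$. To see this, use the bound $\operatorname{var}_J\Phi\lesssim a\,m_J$ on a small tail of the series (12). On the finitely many remaining branches $\Phi'$ is bounded, so the extra variation is $O(\|F\|_1)$. Approximating $u\varrho$ in $L^1$ and iterating shows that $u\varrho$ has bounded variation.

Some cell has $\inf_I\varrho>0$, since otherwise $1\lesssim\operatorname{var}\varrho=o(1)$. That cell contains a branch mapping onto $[1,g(1))$. Hence $\varrho$ is bounded below on this interval, and $u$ has bounded variation there.

Let $\psi$ be the decreasing local inverse of $g$ with $\psi(0)=z_1$. For large $k$, the map $\psi\circ\ell^k$ is an inverse branch of $T$ on $[1,g(1))$. Put $Z(y)=\sum_{j\ge1}\ell^j(y)$, which is increasing. Then

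$$\Phi(\psi\ell^ky)=\psi\ell^ky+Z(y)-Z(\ell^ky).$$

As $k\to\infty$, the points $\psi\ell^ky$ tend to $z_1$ from the left, where $u$ has a one-sided limit. So (16) gives $u=\mathrm{const}\cdot e^{i\xi Z}$ almost everywhere on $[1,g(1))$. Substitute this back into (16) for one fixed $k$. It follows that

$$Z(\ell^ky)-Z(\psi\ell^ky)-\psi\ell^ky\in(2\pi/\xi)\mathbb Z$$

for almost every $y$. The left side is strictly increasing in $y$, a contradiction.

Ergodicity passes from the induced skew product to $(v,\theta)\mapsto(f(v),\theta+v)$. The shear $\theta\mapsto\theta+v$ conjugates this map to (1) and preserves $\mu\times d\theta$. Birkhoff's theorem gives equidistribution for almost every $\theta_0$, and rotational symmetry gives it for every $\theta_0$. ∎

## 6 Diffusion

We now let $\theta_n\in\mathbb R$ record the total displacement. The value of $D$ has a simple origin. A step of length $|v|$ is followed by a pause of about $\nu v^2/L$ impacts, so the squared displacement grows by about $L/\nu$ per impact. The work is to show that correlations between steps are negligible.

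We use the following form of Gordin's invariance principle [18]. Let a map preserve an ergodic probability measure, and let $\Phi\in L^2$ have mean zero. If the iterates of $\Phi$ under the normalized transfer operator have summable $L^2$ norms, then its Birkhoff sums satisfy the functional central limit theorem, with the Green–Kubo variance.

**Theorem 3.** *Under the hypotheses of Theorem 2, let $v_0$ have any absolutely continuous law. Then $n^{-1/2}(\theta_{\lfloor ns\rfloor}-\theta_0)$, $s\in[0,1]$, converges in distribution to $\sqrt{2D}$ times standard Brownian motion. Uniformly over admissible parameters, as $CK\omega\to\infty$,*

$$D=(1+o(1))\,\frac{\log(CK\omega)}{2\nu}.$$

*Proof.* The function $\Phi\varrho$ is odd, so $F=\mathcal P(\Phi\varrho)$ has zero integral. By (13), $\|F\|\lesssim a$. Lemma 7 shows that the normalized transfer operator iterates of $\Phi$ decay exponentially in $L^1(\varrho\,dx)$. They are bounded in $L^3$, so they also decay exponentially in $L^2$. The invariance principle therefore holds for $T$, with variance

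$$\sigma_T^2=\int\Phi^2\varrho+2\sum_{n\ge0}\int\Phi\,\mathcal P^nF .$$

Almost surely $n^{-1}\sum_{i<n}\tau\circ T^i\to\bar\tau$ and $\max_{i\le n}\tau\circ T^i=o(\sqrt n)$. A random time change [19] gives the invariance principle for $\theta_n$, with

$$2D=\sigma_T^2/(\omega^2\bar\tau).$$

Finitely many initial steps do not affect the limit, and every density converges to $\varrho$ under $\mathcal P$. Hence the result holds for every absolutely continuous initial law.

To evaluate $D$, take a cell endpoint $X=a^{1/2}+O(1)$. Write $\Phi=\Phi_0+\Phi_1$ with $\Phi_0=x1_{|x|\ge X}$, and put $H=\int\Phi_0^2\varrho$. The density $\varrho_*$ gives mass $\gtrsim1$ to $\{|x|\ge a^{0.995}\}$. So Lemma 7 gives

$$H\gtrsim a^{1.99}. \tag{17}$$

By (10), a binding period can contain a point of size at least $X$ only if $d_c(x)\lesssim X^{-1/2}$. Let $E$ denote the indicator of this condition. Then $|\Phi_1|\lesssim m(X+aE)$, and (11) gives, for every cell,

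$$\int_I\Phi_1^2\lesssim a^{1.8},\qquad \int_I|\Phi_1|\lesssim a^{0.9}. \tag{18}$$

Since $\|\varrho\|\lesssim1$, it follows that $\int\Phi^2\varrho=H+O(a^{1.9})$.

Applying (13) to $\varrho=\mathcal P\varrho$ gives $\operatorname{var}(\Phi_0\varrho)\lesssim aX^{-1/30}\lesssim a^{59/60}$. The function $\Phi_0\varrho$ has zero integral, so (15) and (18) yield $\|F\|_1\lesssim a^{59/60}$. Therefore

$$\Big|\int\Phi\,\mathcal P^nF\Big|\lesssim a\|\mathcal P^nF\|_1+a^{0.9}\|\mathcal P^nF\|\lesssim a\min\big(a^{59/60},2^{-n}a\big)+2^{-n}a^{1.9}.$$

The sum over $n$ is $O(La^{2-1/60})$. By (17), we conclude that $\sigma_T^2=(1+o(1))H$.

Finally, $\tau(x)$ is the sum of $\tau_0$ over the active points of $x,\dots,g^{\tau-1}x$. Lemma 1(iv) and (10) give

$$\tau=\frac\beta L\,\Phi_0^2+O\Big(m\big(X^2+a^2E+\log(1/d)\big)\Big).$$

The error has integral $O(a^{1.8})$ against $\varrho$, so $\bar\tau=(1+o(1))\beta H/L$. Thus

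$$2D=(1+o(1))\frac{L}{\beta\omega^2}=(1+o(1))\frac L\nu.\qquad∎$$

## 7 Conclusion

For a large annulus and most damping parameters, the chaos of (1) is seen from almost every initial velocity. The orbits are dense and uniformly distributed, which answers the question raised in [1] in this regime. The walker also diffuses, and for $C\asymp1/K$ its diffusion coefficient is asymptotic to $4.2\pi^2\omega^{-2}\log\omega$.

Some parameters really must be excluded. Let $c$ be the first positive critical point. For large $a$, the value $g(c)=ah(c)$ crosses a zero of $h$ in every parameter interval of length $4$. On one side of the crossing, $g^2(c)$ is small and negative. For large $k$, the intermediate value theorem gives a parameter with $g^2(c)=-\ell^k(c)$, that is, $g^{k+2}(c)=-c$.

The resulting symmetric cycle is attracting and has zero net displacement. It persists on an open parameter interval, where an open set of initial velocities leads to positions that converge to a finite set. Hence "most" cannot be replaced by "all".

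Our theorems are asymptotic, and we have not computed how large $\omega$ must be. They do not decide the behavior of typical orbits at the single value $\omega=31/2$, $C=1/K$. That case, and the corresponding questions for several interacting droplets, remain open.
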